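\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\wis}[1]{\mathop{\mathtt{#1}}\nolimits}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\proofof}[1]{\vskip 3mm \noindent {\bf Proof of Theorem~#1 :} }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Resolutions of 3-dimensional Sklyanin algebras]{Resolving the center and the representations of \\ 3-dimensional Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $A$ be the 3-dimensional Sklyanin algebra of an elliptic curve and a point of order $n$. For $n$ prime to $3$, De Laet and Le Bruyn showed that blowing up the augmentation ideal makes the semi-stable representations smooth, but leaves a curve of central singularities. For every $n$ we construct a weighted blow-up algebra $B$ such that $\wis{rep}^{ss}_n B$ is smooth and
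\[
\wis{proj} Z(B) \longrightarrow \wis{spec} Z(A)
\]
is a full resolution of singularities. We prove that the blow-up of a single ideal can achieve this if and only if $n=2$ or $n=4$, and that these are also the only orders for which $A$ has a Cayley-smooth model.
\end{abstract}

\maketitle

\section{Introduction}

Sklyanin algebras are the generic quadratic algebras in the classification of M. Artin and W. Schelter \cite{AS}, and their structure is governed by an elliptic curve, see \cite{ATV1} and \cite{ATV2}. Take $p=[a:b:c] \in \PP^2$ such that
\[
E = \mathbb{V}\big(abc(X^3+Y^3+Z^3)-(a^3+b^3+c^3)XYZ\big)
\]
is a smooth cubic, with origin $[1:-1:0]$. The Sklyanin algebra $A$ of $(E,p)$ is the $\C$-algebra with generators $x,y,z$ and relations
\[
axy+byx+cz^2 = ayz+bzy+cx^2 = azx+bxz+cy^2=0.
\]
We assume throughout that $p$ has finite order $n$. As $abc \neq 0$, the point $p$ is not a flex, so $n \neq 1,3$. Then $A$ is a maximal order in a division algebra $\Sigma$ of degree $n$, and its center $Z(A)$ is a singular hypersurface ring of dimension three, described by P. Smith and J. Tate \cite{ST}.

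K. De Laet and L. Le Bruyn \cite{DL} proposed to resolve the singularities of $Z(A)$, together with those of the scheme of trace preserving $n$-dimensional representations, by a noncommutative blow-up. They used $B_\m = \bigoplus_k \m^k t^k$, where $\m=(x,y,z)$. Assuming $(n,3)=1$, they proved that the semi-stable representations form a smooth variety $\wis{rep}^{ss}_n B_\m$, and that $\wis{proj} Z(B_\m)$ is a partial resolution, singular along the curve $E'=E/\langle p \rangle$. When $3$ divides $n$, the Azumaya locus and the simple representations of $A$ were later determined by C. Walton, X. Wang and M. Yakimov \cite{WWY} and by De Laet \cite{DeLaet}. Our first result describes the blow-up in these remaining cases.

\begin{theorem}\label{thm1}
Along $E'$ the variety $\wis{proj} Z(B_\m)$ has singularities of type $\C \times \C^2/\mu_n$, with weights $(3,-1)$. If $(n,3)=1$ there are no others, as in \cite{DL}. If $3 \mid n$, then
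\begin{enumerate}
\item the exceptional fiber is the cubic surface $h^3=z_1z_2z_3$;
\item the singularities along $E'$ are of type $\C \times A_{n/3-1}$, and the rest of the singular locus consists of three disjoint curves of type $\C \times A_2$;
\item $\wis{rep}^{ss}_n B_\m$ is singular.
\end{enumerate}
\end{theorem}

So $B_\m$ never resolves the center, and for $3 \mid n$ it does not resolve the representations either. We therefore allow other filtrations. A {\em weighted blow-up algebra} of $A$ is a graded subalgebra
\[
B = A \oplus I_1 t \oplus I_2 t^2 \oplus \cdots \subset A[t], \qquad I_1 \supset I_2 \supset \cdots, \quad I_1 \neq 0,
\]
which is finitely generated, finite over its center and stable under the reduced trace. It is {\em ordinary} if $I_k=I_1^k$ for all $k$. We say that $B$ {\em resolves} $A$ if both $\wis{rep}^{ss}_n B$ and $\wis{proj} Z(B)$ are smooth.

\begin{theorem}\label{thm2}
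For every $n$ there is a weighted blow-up algebra $B$ which resolves $A$. The variety $\wis{rep}^{ss}_n B$ has dimension $n^2+3$, and
\[
\wis{proj} Z(B) \longrightarrow \wis{spec} Z(A)
\]
is a projective resolution of singularities which factors through $\wis{proj} Z(B_\m)$ and is an isomorphism over the smooth locus.
\end{theorem}

For $(n,3)=1$ the exceptional fiber consists of a plane and a chain of $\lfloor (n+1)/3 \rfloor$ ruled surfaces over $E'$, and the ideals $I_k$ are explicit, see Remark~\ref{explicit}.

One would like more. The algebra $B_\m$ is ordinary, and for $(n,3)=1$ all its semi-stable representations are simple. On the other hand, the sheaf of orders it defines is not Cayley-smooth \cite[Corollary 1]{DL}. Here an order of degree $d$ is {\em Cayley-smooth} if its scheme of trace preserving $d$-dimensional representations is smooth \cite{LBBook}. We determine exactly when each of these three properties can be achieved.

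\begin{theorem}\label{thm3}
The following are equivalent.
\begin{enumerate}
\item $n=2$ or $n=4$.
\item There are a normal variety $Y$, a proper birational map $Y \to \wis{spec} Z(A)$ and, for some $q \geq 1$, a sheaf of Cayley-smooth orders over $Y$ in $M_q(\Sigma)$.
\item Some ordinary blow-up algebra resolves $A$.
\item Some weighted blow-up algebra resolves $A$ and has only simple semi-stable $n$-dimensional representations.
\end{enumerate}
\end{theorem}

Thus for $n \geq 5$ none of these properties can be added to Theorem~\ref{thm2}. In (2) we do not ask that the order contain $A$, or that $Y$ be smooth or dominate $\wis{proj} Z(B_\m)$.

T. De Deyn \cite{DeDeyn} recently proved that any order in characteristic zero can be resolved by an Azumaya algebra on a smooth Deligne--Mumford stack. Our construction passes through an explicit stack of this kind. The further point of Theorem~\ref{thm2} is that a single graded algebra gives both a smooth representation variety and a smooth central variety. For surfaces, the existence of Cayley-smooth models was settled by Le Bruyn \cite{LBmodels}.

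The obstruction in Theorem~\ref{thm3} is a count modulo $2$ of the curves in which two ramification divisors meet. The behavior of ramification at such crossings was analyzed by D. Saltman \cite{Saltman}. Our count satisfies the blow-up relation for the symbols of M. Kontsevich, V. Pestun and Y. Tschinkel \cite{KPT}. It is a relative of the parity invariant of A. Kresch and Y. Tschinkel \cite[\S 3]{KT} for orbifold surfaces with stabilizers of order $5$, see also \cite[Example 4.3]{Bergh}.

\section{Central singularities for arbitrary torsion}

Write $Z=Z(A)$ and $X=\wis{spec} Z$. Let $K$ be the function field of $X$ and $\alpha \in \Br(K)$ the class of $\Sigma$. Let $\sigma$ be translation by $p$, and put
\[
\nu=\gcd(n,3), \qquad s=n/\nu .
\]
We use the following known results.
\begin{itemize}
\item[(S1)] $A$ is a maximal order in $\Sigma$, so it is a reflexive module over the normal domain $Z$. There is $g \in Z$ of degree $3$ such that $A/gA$ is a domain with graded quotient ring $\C(E)[x^{\pm 1};\sigma]$, see \cite{ATV1}, \cite{ATV2}, \cite{Stafford}.
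\item[(S2)] $Z$ is generated by $g$ and elements $z_1,z_2,z_3$ of degree $n$, with one relation. This is $g^n+\Phi=0$ if $\nu=1$, and $g^n+3\ell g^{2s}+3\ell^2g^s+\Phi=0$ if $\nu=3$. Here $\ell$ is a linear and $\Phi$ a smooth cubic form in the $z_i$. The subring $Z/gZ \subset A/gA$ is the homogeneous coordinate ring of $E'=\mathbb{V}(\Phi)$, with function field $\kappa_0=\C(E)^\sigma$. See \cite{ST} and \cite[Proposition 2.31]{WWY}.
\item[(S3)] $A$ is Azumaya precisely over the smooth locus of $X$. If $\nu=1$ the only singular point is the vertex. If $\nu=3$ then, for a suitable choice of the $z_i$, the singular locus is the union of the three curves $z_i=\gamma g^s$, $z_{i+1}=z_{i+2}=0$, where $\gamma \in \C^*$, see \cite[\S 1]{WWY}.
\end{itemize}
If $\nu=3$, the relation reads $(g^s+\ell)^3=\ell^3-\Phi$. By (S3) the cubic $\ell^3-\Phi$ is singular at the three coordinate points, so it is a multiple of $z_1z_2z_3$, and a nonzero one because $\Phi$ is smooth. After rescaling, the relation is
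\[
h^3=z_1z_2z_3, \qquad h=g^s+\ell .
\]
No coefficient of $\ell$ vanishes, again because $\Phi=\ell^3-z_1z_2z_3$ is smooth.

For an affine order $C$ of degree $d$, stable under the reduced trace, $\wis{rep}_d C$ is the scheme of trace preserving algebra maps $C \to M_d$. By Procesi's theorem \cite{Procesi}, $Z(C)$ is its ring of $\wis{PGL}_d$-invariants and $C$ is the ring of equivariant maps $\wis{rep}_d C \to M_d$. The formation of $\wis{rep}_d C$ commutes with base change on the center. For graded $B$, the scheme $\wis{rep}^{ss}_n B$ is the union of the $\wis{rep}_n B_f$, with $f$ central and homogeneous of positive degree. Its quotient by $\wis{PGL}_n \times \C^*$ is $\wis{proj} Z(B)$.

\subsection{A smooth cover}
Put $\Psi=-\Phi(u_1,u_2,u_3)$ and $\Gamma=1$ if $\nu=1$. If $\nu=3$, put
\[
\Psi=u_1u_2u_3-\ell(u_1^3,u_2^3,u_3^3), \qquad \Gamma=\{(\gamma_1,\gamma_2,\gamma_3) \in \mu_3^3 \mid \gamma_1\gamma_2\gamma_3=1\}.
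\]
Let $\tilde{X} \subset \C^4$ be the hypersurface $v^s=\Psi(u)$, graded by $\deg u_i=s$ and $\deg v=3$, with $\Gamma$ rescaling the $u_i$. The functions $u_i^\nu$ and $v$ identify $\tilde{X}/\Gamma$ with $X$. The action is free over the smooth locus of $X$.

\begin{lemma}\label{cover}
The variety $\tilde{X}-\{0\}$ is smooth. The pull-back of $A$ from the smooth locus of $X$ extends to a $\Gamma \times \C^*$-equivariant Azumaya algebra on $\tilde{X}-\{0\}$.
\end{lemma}

\begin{proof}
If $\nu=3$, the plane cubic $\mathbb{V}(\Psi)$ avoids the coordinate points. Hence $\Gamma$ modulo scalars acts freely on it, with quotient $\mathbb{V}(\Phi)$. So $\Psi$ is a smooth cubic in both cases, which gives the first claim.

The reflexive extension of the pull-back is an equivariant sheaf of algebras. On a smooth threefold a reflexive sheaf is locally free outside a finite set. This set is $\C^*$-stable, hence empty. Finally, a locally free algebra which is Azumaya in codimension one is Azumaya.
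\end{proof}

Let $U=(\tilde{X}-\{0\}) \times \C$, with last coordinate $\tau$ of degree $-1$, and consider the smooth separated Deligne--Mumford stack
\[
\mathcal{X}=[U/(\Gamma \times \C^*)].
\]
It maps to $X$ by $g=v\tau^3$ and $z_i=(u_i\tau^s)^\nu$. Lemma~\ref{cover} gives an Azumaya algebra $\mathcal{A}$ on $\mathcal{X}$ with generic fiber $\Sigma$. An element $f \in A_d$ defines the global section $f\tau^d$ of $\mathcal{A}$. We write $Y_0=\wis{proj} Z(B_\m)$, with exceptional fiber $F$.

\proofof{\ref{thm1}}
As $\m^k=A_{\geq k}$, we have $Z(B_\m)=\bigoplus_k Z_{\geq k}t^k$. So $Y_0$ is covered by the open sets on which $ft^d$ is invertible, for $f \in Z_d$ and $d>0$. The corresponding localization of $B_\m$ contains $\tau=t^{-1}$, and sending $f' \in A_e$ to $f't^e$ gives
\begin{equation}\label{localization}
A_f[\tau] \simeq (B_\m)_{ft^d}.
\end{equation}
Therefore $Y_0$ is the coarse space of $\mathcal{X}$. The fiber $F$ is the image of $\tau=0$, and $E'$ is the image of $v=\tau=0$. By (S2), $F=\wis{proj} Z$ is $\PP^2$ if $\nu=1$ and the cubic surface $h^3=z_1z_2z_3$ if $\nu=3$. In both cases $F$ is rational.

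An element $(\gamma,\lambda)$ multiplies $u_i$, $v$, $\tau$ by $\gamma_i\lambda^s$, $\lambda^3$, $\lambda^{-1}$. This gives the following list of the nontrivial stabilizers and their weights on a slice. Here $w$ is an invariant coordinate, and the last three rows occur only if $\nu=3$.
\[
\begin{array}{l|l|l|l}
\text{locus} & \text{stabilizer} & \text{coordinates} & \text{weights} \\ \hline
v=\tau=0 & \mu_n & (v,\tau,w) & (3,-1,0) \\
u_i=u_j=0,\ \tau \neq 0 & \mu_3 & (u_i,u_j,w) & (1,-1,0) \\
u_i=u_j=\tau=0 & \mu_3 \times \mu_3 & (u_i,u_j,\tau) & (1,-1,0),\ (0,0,1) \\
\text{rest of } \tau=0 & \mu_3 & (w,w',\tau) & (0,0,1)
\end{array}
\]
The singularities follow by Luna's slice theorem \cite{Luna}. In the first row, if $\nu=3$, the subgroup $\mu_3$ acts by reflections, and $\mu_s$ acts on $(v,\tau^3)$ with weights $(1,-1)$. This is the type $A_{s-1}$.

Away from the vertex, $B_\m$ localizes to $A[t^{\pm 1}]$. The center of a Cayley-smooth order of dimension three has only conifold singularities \cite{BLV}, and these are isolated. So $\wis{rep}^{ss}_n B_\m$ is singular if $\nu=3$. \hfill $\qed$

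\subsection{The Brauer class}
For an algebraically closed field $\kappa$ of characteristic zero, let $\kappa\{x_1,\dots,x_c\}$ be the henselization of affine space at the origin. A {\em strict field} is a henselian valued field with algebraically closed residue field.

\begin{lemma}\label{index}
Let a finite abelian group $G$ act faithfully and diagonally on the variables of $O=\kappa\{x_1,\dots,x_c\}$. Let $G \to \wis{PGL}_e(\kappa)$ be a projective representation with an irreducible constituent of dimension $d$. Then $M_e(\Frac O)^G$ has index $d$, and it still has index $d$ over some strict field whose valuation ring dominates $O^G$.
\end{lemma}

\begin{proof}
The Brauer class depends only on the cocycle, so we may assume $e=d$. Let $\Omega=\kappa((x_1))\cdots((x_c))$. Then $\Omega^G$ is a strict field dominating $O^G$. The leading coefficient of a nonzero element of $M_d(\Omega)^G$ is an eigenvector of $G$ in $M_d(\kappa)$. Its kernel is $G$-stable, so it is invertible. Hence $M_d(\Omega)^G$ is a division algebra of degree $d$.
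\end{proof}

For a point $y$ on a normal model of $K$, let $K_y$ be the fraction field of the henselization at $y$, and put $\Sigma_y=\Sigma \otimes_K K_y$. We write $(\psi,f)$ for the class of the cyclic algebra of a character $\psi$ and a function $f$. Characters of the residue field of a henselian local ring are identified with their unramified lifts. Let $\eta \in Y_0$ be the generic point of $E'$, and let $\chi \in H^1(\kappa_0,\Q/\Z)$ be the character of $\C(E)/\kappa_0$ with $\chi(\sigma)=1/n$.

\begin{lemma}\label{brauer}
\begin{enumerate}
\item Over any strict field containing $K$ whose valuation ring contains $Z$, the index of $\Sigma$ divides $\nu$.
\item Over $K_\eta$ we have $\alpha=(\chi,z_1)$. In particular, $\Sigma$ splits over any strict field whose valuation has center $\eta$ on $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the slice theorem to the $\wis{PGL}_n$-torsor of $\mathcal{A}$. It shows that at a closed point of $Y_0$ the algebra $\Sigma_y$ has the form in Lemma~\ref{index}, with $G$ one of the stabilizers listed above. So $d=1$ if $G$ is cyclic, and $d \mid 3$ if $G=\mu_3 \times \mu_3$. Hence $Y_0$ has an \'etale cover over whose function fields the index divides $\nu$. The valuation has a center on $Y_0$, and its ring lifts to this cover.

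(2) Let $R$ be the henselization at $\eta$, and let $C$ be the graded algebra obtained from \eqref{localization}, for $f=z_1$, by extending scalars to $R$. The ideal $(gt^3,\tau)$ is nilpotent modulo the maximal ideal of $R$. By (S1) and (S2), the quotient of $C$ by this ideal is $\C(E)[x^{\pm 1};\sigma]$. Hence $C_0$ is local with residue field $\C(E)$. By Hensel's lemma it contains the unramified extension $R'$ of $R$ with that residue field.

Decomposing $C_1$ over $R' \otimes_R R' \simeq (R')^n$, we lift $x$ to a unit $\theta \in C_1$ which induces $\sigma$ on $R'$ by conjugation. Write $\theta=\xi t$ with $\xi \in \Sigma_\eta$. Then $R'$ and $\xi$ generate a cyclic algebra of degree $n$, which must be $\Sigma_\eta$. The element $\xi^n/z_1=\theta^n(z_1t^n)^{-1}$ is a central unit of $C_0$, hence a unit of $R$. Since $\Br(R)=\Br(\kappa_0)=0$ by Tsen's theorem, $\alpha=(\chi,\xi^n)=(\chi,z_1)$.
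\end{proof}

\section{Resolving the center and the representations}

\subsection{Resolving the center}
The minimal resolution of a rational surface singularity is obtained by repeatedly blowing up singular points \cite[Theorem 4.1]{Lipman}. So repeated blow-ups of the reduced singular locus of $Y_0$ give a smooth variety, which is the minimal resolution transversally to each singular curve. If $\nu=3$, we further blow up the intersection of the two exceptional divisors over each $A_2$-curve. Call the result $Y_1$. In the slices above, $Y_1 \to Y_0$ is toric. The exceptional divisors of $Y_1 \to X$, among which we count $F$, have simple normal crossings.

On the slice $u_i=1$ at a point of $E'$, the invariant Laurent monomials in $v,\tau$ are generated by $z_i=\tau^n$ and $g=v\tau^3$. We describe a toric divisor $D$ by
\[
(a_D,b_D)=(\val_D z_i,\ \val_D g) \in \Z^2 .
\]
The cone of $Y_0$ is spanned by $(0,1)$ and $(n,3)$. With $m=\lfloor n/3 \rfloor$, its minimal resolution has the rays
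\begin{equation}\label{chain}
\begin{array}{ll}
(0,1),(1,1),\dots,(m,1) & \text{if } n=3m, \\
(0,1),(1,1),\dots,(m,1),(n,3) & \text{if } n=3m+1, \\
(0,1),(1,1),\dots,(m,1),(2m+1,2),(n,3) & \text{if } n=3m+2.
\end{array}
\end{equation}
Indeed, consecutive vectors form a basis, and no inner vector is the sum of its neighbors. The first ray is the strict transform of $g=0$, the last is $F$, and the inner ones are ruled surfaces over $E'$. Consecutive divisors meet in a copy of $E'$. Over each $A_2$-curve we have a chain of three divisors, with values
\[
(\tfrac23,\tfrac13), \qquad (1,1), \qquad (\tfrac13,\tfrac23)
\]
on $(u_i,u_j)$. These chains are disjoint from one another and from the ruled surfaces over $E'$.

For an exceptional divisor $D$, let $e_D$ be the least positive integer such that $e_D \val_D$ is integral on the slice coordinates. Then $e_D=n/\gcd(a_D,n)$ in \eqref{chain}, so that $e_F=\nu$. On the chains of length three the values are $3,1,3$.

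Call a set $\mathcal{R}$ of exceptional divisors {\em admissible} if its members are pairwise disjoint, and the exceptional divisors $D \notin \mathcal{R}$ with $e_D>1$ are pairwise disjoint as well. Admissible sets exist for every $n$: take $F$ and every second ruled surface in \eqref{chain}, counting from $F$. The extra blow-up for $\nu=3$ was made to ensure this.

\subsection{The weighted blow-up}
Let $\pi:\mathcal{Y} \to Y_1$ be the root stack of order $e_D$ along each exceptional $D$. Over a slice it is the toric stack whose ray generators are the $e_D\val_D$ and the original coordinate rays, with $e_F \val_F$ as the ray of $\tau=0$. These generators are nonnegative and integral on the slice coordinates. So, \'etale locally over $Y_0$, the birational map $\mathcal{Y} \dashrightarrow \mathcal{X}$ is a morphism.

These local morphisms glue. Indeed, an isomorphism over a dense open set between two morphisms from a normal to a separated Deligne--Mumford stack extends uniquely \cite[Appendix A]{FMN}. We denote the pull-back of $\mathcal{A}$ to $\mathcal{Y}$ again by $\mathcal{A}$.

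Fix an admissible set $\mathcal{R}$. As $Y_1 \to X$ is a composite of blow-ups over the singular locus, there is an effective exceptional divisor $\Delta_0$ with $-\Delta_0$ ample. Choose an integer $j$ so large that
\[
\Delta = j\Delta_0+\sum_{D \in \mathcal{R}} \frac{1}{e_D}D
\]
also has $-\Delta$ ample. Then $\pi^*\Delta$ is an integral divisor on $\mathcal{Y}$. Define
\[
\mathcal{I}_k=\pi_*\big(\mathcal{A}(-k\pi^*\Delta)\big) \subset \Sigma, \qquad I_k=H^0(Y_1,\mathcal{I}_k), \qquad B=\bigoplus_{k \geq 0} I_kt^k .
\]
Loosely speaking, the grading of $B$ will absorb the ramification along the divisors in $\mathcal{R}$, and a hereditary order will absorb the rest.

\proofof{\ref{thm2}}
We have $A \subset I_0$. Over the smooth locus of $X$ the stack $\mathcal{Y}$ is $X$ itself and $\mathcal{A}$ is $A$. Since $A$ is reflexive, $I_0=A$. As $\Delta$ is effective, the $I_k$ form a decreasing multiplicative filtration by nonzero ideals. The reduced trace maps $\mathcal{A}$ to $\OO_{\mathcal{Y}}$, so it preserves $B$, and
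\[
Z(B)=\bigoplus_{k \geq 0} H^0\big(Y_1,\OO(-\lceil k\Delta \rceil)\big)t^k .
\]
The divisor $-n\Delta$ is integral and ample, and $\mathcal{I}_{k+n}=\mathcal{I}_k(-n\Delta)$. It follows that $Z(B)$ is finitely generated, that $B$ is finite over it, and that $\wis{proj} Z(B)=Y_1$. Moreover, the localizations $B_f$ are the sections of the sheaf
\[
\mathcal{C}=\bigoplus_{k \in \Z}\mathcal{I}_kt^k
\]
over the corresponding affine open sets. It remains to prove that $\wis{rep}_n \mathcal{C}$ is smooth, which we may check after henselizing at a closed point of $Y_1$.

Through such a point pass at most one divisor of $\mathcal{R}$ and at most one other divisor with $e_D>1$. So $\mathcal{Y}$ is locally $[\wis{spec} O/(\mu_e \times \mu_{e'})]$, where $O=\C\{x_1,x_2,x_3\}$. The group $\mu_e$ belongs to the divisor of $\mathcal{R}$ and rescales $x_1$, and $\mu_{e'}$ rescales $x_2$. Either group may be trivial. Let $f$ be a monomial equation of $\pi^*\Delta$, and put $T=ft$. Then
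\[
\mathcal{C}=\big(\mathcal{A}_O[T^{\pm 1}]\big)^{\mu_e \times \mu_{e'}} .
\]
By the choice of $\Delta$, the group $\mu_e$ acts on $T$ by a faithful character, while $\mu_{e'}$ fixes $T$. So $\mu_e$ acts freely on the spectrum of the regular ring $R=O^{\mu_{e'}}[T^{\pm 1}]$. Hence $R$ is a Galois \'etale extension of $Z(\mathcal{C})$, and
\begin{equation}\label{hereditary}
\mathcal{C} \otimes_{Z(\mathcal{C})} R = \big(\mathcal{A}_O[T^{\pm 1}]\big)^{\mu_{e'}} .
\end{equation}

Lifting matrix units which are eigenvectors, we identify $\mathcal{A}_O$ with $M_n(O)$ in such a way that $\mu_{e'}$ acts on $M_n(\C)$ through diagonal matrices. Suppose that $r$ distinct characters occur on $\C^n$, and put $\xi=x_2^{e'}$. Then \eqref{hereditary} is isomorphic to the order of $r \times r$ block matrices over $R$ whose blocks below the diagonal are divisible by $\xi$.

In a trace preserving representation of this order, $R$ acts by scalars and the diagonal matrix units have rank one. After putting the matrix units of the diagonal blocks in standard form, one is left with $r$ scalars linking consecutive blocks cyclically, with product $\xi$. So the representation scheme is
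\[
\wis{GL}_n \times^{(\C^*)^r} \wis{spec} R[y_1,\dots,y_r]/(y_1 \cdots y_r-\xi).
\]
This is regular, because $\xi=0$ is a regular divisor in $\wis{spec} R$.

Thus $\wis{rep}^{ss}_n B$ is smooth. It is connected, as its quotient $Y_1$ is. Generically it is a $\wis{PGL}_n \times \C^*$-bundle over $Y_1$, so its dimension is $n^2+3$. \hfill $\qed$

\begin{remark}\label{explicit}
\rm Let $(n,3)=1$ and write $\Delta=\sum \delta_D D$. Then $I_k$ is the sum of the ideals $g^j\m^i$ for which
\[
\frac{a_D}{n}\,i+b_D\,j \geq k\delta_D \qquad \text{for all exceptional } D.
\]
Indeed, the construction is equivariant for the grading of $A$, so $I_k$ is graded. Write a homogeneous element as $g^jf$ with $f \in A_i$ and $f \notin gA$. As $A/gA$ is a domain, $f$ does not vanish at the generic point of $v=\tau=0$. So the order of the section $g^jf\tau^i$ along $D$ is $j\val_D g+i\val_D \tau$.
\end{remark}

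\begin{proposition}\label{small}
If $n=2$ or $n=4$, then statements (2), (3) and (4) of Theorem~\ref{thm3} hold.
\end{proposition}

\begin{proof}
By \eqref{chain}, the only exceptional divisors are $F$, with $e_F=1$, and one ruled surface $D$. So both $\mathcal{R}=\{D\}$ and $\mathcal{R}=\emptyset$ are admissible.

In the first case $e'=1$ everywhere, so $\mathcal{C}$ is Azumaya by \eqref{hereditary}. This gives (4).

In the second case $\Delta$ is integral, and locally $\mathcal{C}=\mathcal{I}_0[T^{\pm 1}]$. So $\mathcal{I}_0$ is Cayley-smooth, which gives (2). After replacing $\Delta$ by a suitable multiple, we have $I_{k+1}=I_k \cdot H^0(Y_1,\OO(-\Delta))$ for all $k \geq 1$. Then $I_k=I_1^k$, which gives (3).
\end{proof}

\section{Cayley-smooth models}

From now on $n \geq 5$.

\subsection{A parity count}
Let $P$ be a regular henselian local ring of dimension two, whose residue field $\kappa$ is the function field of a complex curve. Then $\Br(P)=\Br(\kappa)=0$. We call a Brauer class of $\Frac P$ {\em nodal} if it has the form
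\[
(\psi_1,\xi_1)+(\psi_2,\xi_2), \qquad \psi_1,\psi_2 \in H^1(\kappa,\Q/\Z),
\]
for a regular system of parameters $\xi_1,\xi_2$. The residues of the class determine the unordered pair $\{\psi_1,\psi_2\}$. We will use the following criterion.
\begin{itemize}
\item[(N)] A class which is unramified outside $\xi_1\xi_2=0$ and is split by the strict henselization of $P$ is nodal.
\end{itemize}
Indeed, its two residues are then unramified characters $\psi_1,\psi_2$. After subtracting the two cyclic algebras, the class lies in $\Br(P)=0$ by purity.

Now suppose we are given a nodal class and an embedding $\kappa_0 \to \kappa$. Define $\epsilon(P) \in \Z/2$ to be $1$ if
\begin{itemize}
\item the embedding is an isomorphism,
\item $\psi_1$ and $\psi_2$ are both nonzero, and
\item exactly one of $\psi_1,\psi_2$ lies in $\{\chi,-\chi\}$,
\end{itemize}
and to be $0$ otherwise. For a point $w$ of a scheme, $\epsilon(w)$ refers to the henselization at $w$.

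\begin{lemma}\label{parity}
Let $W \to \wis{spec} P$ be proper and birational, with $W$ regular. Then the class is nodal at every closed point $w$ of $W$, and $\sum_w \epsilon(w)=\epsilon(P)$.
\end{lemma}

\begin{proof}
The map is a composite of blow-ups of closed points \cite[Theorem 4.1]{Lipman}, so it suffices to treat one blow-up. In the chart $\xi_2=\xi_1\xi'$ the class is
\[
(\psi_1+\psi_2,\xi_1)+(\psi_2,\xi'),
\]
and the last term vanishes at the points where $\xi'$ is a unit. So there are two $\kappa$-rational points with pairs $\{\psi_1,\psi_1+\psi_2\}$ and $\{\psi_1+\psi_2,\psi_2\}$. At all other closed points one of the characters is zero.

If $\kappa_0 \to \kappa$ is not an isomorphism, all terms vanish. They also vanish if one of $\psi_1,\psi_2,\psi_1+\psi_2$ is zero, because $\{\chi,-\chi\}$ is stable under negation. Otherwise $\psi_1+\psi_2$ is counted twice, and the two sides agree.
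\end{proof}

\begin{proposition}\label{odd}
Let $W$ be a smooth variety with a proper birational map to $Y_1$. Then $\alpha$ is nodal at all codimension two points $w \in W$ lying over $\eta$, and
\[
\sum_w \epsilon(w)=1,
\]
where $\kappa_0 \to \kappa(w)$ is induced by $W \to Y_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{parity} we may take $W=Y_1$. Over $\eta$, the divisor of $z_1$ is $\sum a_DD$, summed over the chain \eqref{chain}. By Lemma~\ref{brauer}(2), $\alpha$ is nodal there. Only the intersections of consecutive divisors $D,D'$ can contribute. They have residue field $\kappa_0$ and pair $\{a_D\chi,a_{D'}\chi\}$. Modulo $n$, the numbers $a_D$ are
\[
0,1,\dots,m \qquad \text{or} \qquad 0,1,\dots,m,0 \qquad \text{or} \qquad 0,1,\dots,m,2m+1,0 .
\]
As $n \geq 5$, the value $\pm 1$ occurs only in the second place, and the third term is nonzero. So exactly one intersection contributes.
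\end{proof}

\subsection{Local quivers}
Assume that one of the statements (2), (3), (4) of Theorem~\ref{thm3} holds. We refer to these as cases (2), (3), (4). In each case we have a normal variety $Y$, proper and birational over $X$, and a sheaf $\mathcal{C}$ of $\Z$-graded algebras on it.
\begin{itemize}
\item In case (2), $\mathcal{C}$ is the Laurent polynomial ring over the given order.
\item In cases (3) and (4), $q=1$, the variety $Y=\wis{proj} Z(B)$ is smooth, and $\mathcal{C}$ has the $B_f$ as its sections. In case (3) we have $\mathcal{C}_1\mathcal{C}_{-1}=\mathcal{C}_0$, as $B$ is generated in degree one over $A$. In case (4), $\mathcal{C}$ is Azumaya.
\end{itemize}
The variety $V=\wis{rep}_{qn}\mathcal{C}$ is smooth. Its quotient by $\wis{PGL}_{qn} \times \Gm$ is $Y$, and generically it is a principal bundle. The order $\mathcal{C}_0$ is the sheaf of equivariant maps $V \to M_{qn}$.

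Fix a point $y \in Y$ of codimension $c \in \{2,3\}$ such that
\[
\Sigma_y \text{ is a division algebra.}
\]
Let $\kappa$ be its residue field, and let $P$ and $\bar{P}$ be the henselization and the strict henselization at $y$. Put $C=\mathcal{C} \otimes P$ and $\Lambda=C_0$, and let $J$ be the radical of $\Lambda$.

In case (3), $\Lambda$ is finite over a henselian ring and has no nontrivial idempotents, so it is local. Then $C_1C_{-1}=\Lambda$ shows that $C_1$ contains a unit $\theta$.

\begin{lemma}\label{quiver}
There is a finite abelian group $G$, acting faithfully and diagonally on $O=\bar\kappa\{x_1,\dots,x_c\}$ and projectively on $\bar\kappa^{qn}$, such that
\[
\bar{P}=O^G, \qquad \Lambda \otimes_P \bar{P}=M_{qn}(O)^G .
\]
\end{lemma}

\begin{proof}
If $c=2$, choose $f \in \OO_{Y,y}$ with transcendental residue, and regard $Y$ near $y$ as a surface over $\C(f)$. Extend scalars to $\bar\kappa$. In both cases $y$ now gives a closed point of a variety of dimension $c$, with henselization $\bar{P}$, and $V$ is still smooth.

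Let $\phi=S_1^{\oplus m_1} \oplus \cdots \oplus S_r^{\oplus m_r}$ lie in the closed orbit over this point, the $S_i$ being distinct simples. Let $H \subset \wis{PGL}_{qn} \times \Gm$ be its stabilizer and $N$ the normal space to its orbit. Then
\[
L=H \cap \wis{PGL}_{qn}=\Big(\prod_i \wis{GL}_{m_i}\Big)\Big/\Gm ,
\]
and $H/L$ is a finite subgroup of $\Gm$. By the slice theorem, $\bar{P}$ and $\Lambda \otimes \bar{P}$ are the henselizations of $\bar\kappa[N]^H$ and $(M_{qn} \otimes \bar\kappa[N])^H$.

As an $L$-module, $N$ is a summand of a sum of copies of $M_{qn}$. Hence $N=N^L \oplus N'$, where $N'$ is the space of representations of dimension vector $(m_i)$ of a quiver $Q$ on $r$ vertices, with loops represented by trace zero matrices. We put no loops at vertices with $m_i=1$. The general $L$-orbit is closed and free. So the general element of $N'$ is a simple representation, and $c=\dim N-\dim L$.

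\vskip 2mm
\noindent {\em Step 1: symmetry.}
The group $\operatorname{Gal}(\bar\kappa/\kappa) \ltimes \bar\kappa^*$ acts on representations. The subgroup fixing the isomorphism class of $\phi$ acts by automorphisms of $Q$ which preserve the $m_i$. Let $o_i$ be the size of the orbit of the vertex $i$.

In case (2) we have $o_im_i \geq n$ for all $i$. Indeed, by Tsen's theorem the orbit corresponds to a factor of $\Lambda/J$ which is a matrix ring over a field of degree $o_i$ over $\kappa$. A primitive idempotent of this factor lifts to $\Lambda$, and the lift has reduced trace $o_im_i$. As $\Sigma_y$ is a division algebra, this number is divisible by $n$.

In case (3) we have $o_i=r$, and $rm_i=n$ if $c=3$. Indeed, $C/JC$ is a skew Laurent ring in $\theta$ over $\Lambda/J$. It is Azumaya over its center, which is a Laurent ring over a finite extension of $\kappa$. So our group permutes the simple modules over $\bar\kappa$ transitively. An element taking $S_i$ to $S_j$ fixes the central character of $\phi$, hence its isomorphism class. If $c=3$, then $\Lambda/J=\C$ and all $S_i$ are one-dimensional.

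\vskip 2mm
\noindent {\em Step 2: either $\phi$ is simple, or $Q$ is an oriented cycle and all $m_i=1$.}
In case (4) there is nothing to prove. If $r=1$ and $m_1 \geq 2$, there are at least two loops, so $c \geq m_1^2-1$. This forces $c=3$ and $m_1=2$, contradicting Step 1.

Let $r \geq 2$, so that $Q$ is strongly connected. Let $\lambda_i$ be the number of loops at $i$, and put
\[
\beta_i=m_i\Big(\sum_{j \to i} m_j-m_i\Big)-\lambda_i ,
\]
where the sum is over all arrows ending in $i$, loops included. Then
\[
c \geq \dim N'-\dim L=1+\sum_i \beta_i .
\]
If $\lambda_i=0$, simplicity forces the incoming arrows to be jointly surjective, so $\beta_i$ is a nonnegative multiple of $m_i$. If $\lambda_i>0$, then $m_i \geq 2$ and some other arrow ends in $i$, so $\beta_i \geq m_i-1$. Thus a nonzero $\beta_i$ gives
\[
c \geq 1+o_i \max(1,m_i/2).
\]
If $o_im_i \geq n \geq 5$, this exceeds $3$. By Step 1 the only other possibility is case (3) with $c=2$, where $o_i=r \geq 2$ also gives a contradiction.

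So all $\beta_i$ vanish. There are no loops, and $m_i=\sum_{j \to i}m_j$ for all $i$. Summing over $i$ shows that exactly one arrow leaves each vertex. Hence $Q$ is a cycle, and simplicity gives $m_i=1$.

\vskip 2mm
\noindent {\em Step 3: the group $G$.}
If $\phi$ is simple, take $G=H$, which is cyclic. Otherwise let $N_1 \subset N'$ be the line on which all $r$ arrows take the same value $x_1$, and let $G$ be its stabilizer in $H$. The group $L$ permutes transitively the lines of $N'$ on which no arrow vanishes. So $H=LG$, and $L \cap G=\mu_r$ acts faithfully on $N_1$. It follows that $G$ is a finite subgroup of $\wis{GL}(N_1) \times \Gm$, hence abelian. It acts faithfully on $N_1 \oplus N^L$, because $H$ acts generically freely on $N$.

The $L$-equivariant maps from $N'$ to a block of $M_{qn}$ are generated, over the product of all the arrows, by the shortest path between the two vertices. If this path has length $e<r$, it restricts to $x_1^e$, and the product restricts to $x_1^r$. Restriction therefore gives
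\[
(M_{qn} \otimes \bar\kappa[N])^L \simeq (M_{qn} \otimes \bar\kappa[N_1 \oplus N^L])^{\mu_r},
\]
and likewise for the centers. Taking invariants under $H/L=G/\mu_r$ finishes the proof.
\end{proof}

\begin{lemma}\label{node}
The point $y$ has codimension two, $Y$ is regular at $y$, and $\nu\alpha$ is nodal at $y$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha$ is nodal at $y$, and if one of its two characters has order $n$, the other is zero.
\item[(b)] $\Sigma$ is not split by some strict field whose valuation ring dominates $\OO_{Y,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. Let $d$ be the index of $\Sigma$ over $\Frac \bar{P}$. By Lemmas~\ref{quiver}, \ref{index} and \ref{brauer}(1), $d$ divides $\nu$. If $c=3$, then $P=\bar{P}$ and $d=n$, which is absurd. So $c=2$.

In case (2) we have $H=L$, so $G=\mu_r$ acts by reflections and $P$ is regular. In the other cases $P$ is regular by assumption. By the theorem of Chevalley--Shephard--Todd, $G=\mu_{e_1} \times \mu_{e_2}$, the two factors rescaling $x_1$ and $x_2$. Let $D_i \subset \wis{spec} \bar{P}$ be the image of $x_i=0$. The order $\Lambda \otimes \bar{P}$ is Azumaya away from the $D_i$ with $e_i>1$.

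These $D_i$ are defined over $P$. Indeed, they are the branches of the locus over which the closed orbits in $V$ have nontrivial stabilizer. If there are two, the generic stabilizers distinguish them. For $r>1$ exactly one of these stabilizers has positive dimension. For $r=1$ the group $G$ is cyclic, so their orders $e_1,e_2$ are coprime.

Criterion (N) now shows that $\nu\alpha$ is nodal. If $d>1$, then (b) holds by Lemma~\ref{index}. So assume $d=1$. Then $\alpha$ is nodal, say with character $\psi_i$ along $D_i$, and $\psi_i=0$ if $e_i=1$. We check (a) in each case.

In case (2), one of the $e_i$ is $1$.

In case (3), the projective representation of $G$ on $\bar\kappa^n$ lifts to a linear one, as $d=1$. Every character of $\mu_r$ occurs in it, one on each $S_i$. The invertible matrix $\phi(\theta)$ is an eigenvector for conjugation by $G$, and its eigenvalue generates the character group of $G/\mu_r$. Hence all characters of $G$ occur in $\bar\kappa^n$, and
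\[
e_1e_2 \leq n .
\]
At the generic point of $D_i$ the order $\Lambda$ is hereditary, with at most $e_i$ blocks after strict henselization. The number of these blocks is a multiple of the ramification index of $\alpha$, see \cite[\S 14 and \S 39]{Reiner}. So $\psi_i$ has order at most $e_i$, and (a) follows.

In case (4), $G$ is cyclic, so $e_1$ and $e_2$ are coprime. If $e_i>1$, the divisor of $\wis{spec} Z(C)$ over $D_i$ has ramification index $e_i$, and its residue field is purely transcendental over that of $D_i$. As $C$ is Azumaya, $\alpha$ is unramified along it, so $e_i\psi_i=0$. Since also $n\psi_i=0$, (a) follows.
\end{proof}

\proofof{\ref{thm3}}
By Proposition~\ref{small}, statement (1) implies the others. If (1) fails, then $n \geq 5$. Suppose that one of (2), (3), (4) holds, and let $Y$ be as above. Choose a smooth variety $W$ with proper birational maps over $X$ to both $Y$ and $Y_1$. We will show that the sum in Proposition~\ref{odd} is zero, by grouping its terms according to their image in $Y$.

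Let $w \in W$ lie over $\eta$ with $\epsilon(w)=1$, and let $y \in Y$ be its image. As $Y$ is normal, $y$ has codimension at least two. Over $K_w$ the class $\alpha$ has a residue of order $n$. So $\alpha$ has order $n$ over $K_w$ and over its subfield $K_y$. In particular $\Sigma_y$ is a division algebra, and Lemma~\ref{node} applies. Note that $y$ lies over the vertex of $X$.

We first show that {\em the curve with function field $\kappa=\kappa(y)$ has positive genus}. The class $\nu\alpha$ is nodal at $y$. It is nonzero there, because $\nu<n$, so one of its characters $\psi \in H^1(\kappa,\Q/\Z)$ is nonzero. A place of $\kappa$, with parameter $\xi_0$, gives an embedding
\[
P \subset \kappa[[\xi_1,\xi_2]] \subset \C((\xi_0))((\xi_1))((\xi_2))
\]
into a strict field. Its valuation ring contains $Z$, because the elements of $Z$ have constant residues at $y$. By Lemma~\ref{brauer}(1), this field splits $\nu\alpha$. Hence $\psi$ vanishes over $\C((\xi_0))$. So $\psi$ is unramified at every place, and the genus is positive.

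Next we show that {\em the whole fiber $W_y$ maps to $\eta$, through an embedding $\kappa_0 \to \kappa$}. If $W_y=\{w\}$, this is clear. Otherwise $W_y$ arises by blowing up closed points over the regular local ring $\OO_{Y,y}$. It is thus a connected union of projective lines over finite extensions of $\kappa$, the first of which is $\PP^1_\kappa$. It maps to $F \subset Y_0$.

No component dominates $F$, since $F$ is rational and its function field cannot contain $\kappa$. So if a component contains a point mapping to $\eta$, its generic point maps to $\eta$ as well. The component then maps to $E'$. A map from a projective line to an elliptic curve is constant, so the entire component maps to $\eta$. By connectedness, so does $W_y$. This gives the embedding
\[
\kappa_0 \longrightarrow H^0\big((W_y)_{red},\OO\big)=\kappa .
\]

Every valuation dominating $\OO_{Y,y}$ therefore has center $\eta$ on $Y_0$. By Lemma~\ref{brauer}(2), this excludes alternative (b) of Lemma~\ref{node}. So (a) holds. As $\pm\chi$ has order $n$, we get $\epsilon(y)=0$. By Lemma~\ref{parity}, the sum of $\epsilon$ over the closed points of $W_y$ is zero.

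This holds for every $y$ over which some term is nonzero. The total is thus zero, contradicting Proposition~\ref{odd}. \hfill $\qed$

\end{document}
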